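\documentclass[11pt, a4paper]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Pineiro}{Pi\~{n}eiro}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Minor processes and percolation: one proof for four matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adler, van Moerbeke and Wang studied the spectra of consecutive matrices in four models: GUE with external source, Wishart, multiple Laguerre and Jacobi-\Pineiro. They proved that these spectra (i) form an explicit Markov chain, (ii) have the law of last-passage times, or of their limits, and (iii) form a determinantal process with a double contour integral kernel. We give a short proof of all three statements that treats the four models together. After a triangular conjugation the Jacobi-\Pineiro\ matrices, like the others, are the minors of a single Hermitian matrix. Then (i) follows from one Jacobian, (ii) from RSK and one volume, and (iii) from one Laplace transform. No multiple orthogonal polynomials, Schur functions or analytic continuation are used.
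\end{abstract}

\section{Introduction}

The subject of this paper is the joint law of the eigenvalues of the minors of a random matrix, and its appearance in last-passage percolation. For the GUE this law was found by Baryshnikov \cite{Bar}, and its correlation kernel by Johansson and Nordenstam \cite{JN}. The other classical ensembles were treated in \cite{FN}, and Wishart matrices with unequal variances in \cite{BP,DW}. Adler, van Moerbeke and Wang \cite{AvMW} obtained a complete description for four models with parameters. We reprove that description, which consists of Theorems 1--3 of \cite{AvMW}, in full and with the same numbering. The applications made there to polymers and Pearcey asymptotics are not treated here.

Fix integers $M,M'\ge N$, and nonnegative integers $\alpha_n$ with $1+\alpha_1\le\dots\le N+\alpha_N\le M$. A complex Gaussian of variance $\sigma^2$ has independent $\mathcal N(0,\sigma^2/2)$ real and imaginary parts, and is standard if $\sigma=1$. For the rectangular matrices $W,X,Y$ below, a subscript $n$ selects the first $n$ columns. For any other matrix it selects the upper-left $n\times n$ block.

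\paragraph{The four minor processes}
Let $\lambda^{(n)}=(\lambda^{(n)}_1\le\dots\le\lambda^{(n)}_n)$ be the spectrum of $S_n$, $1\le n\le N$, in one of the following models. All entries are independent, apart from the Hermitian symmetry of $Z$.
\begin{enumerate}
\item (GUE with external source) $S_n=(Z+A)_n$. Here $A=\diag(a_1,\dots,a_N)$ is real, and $Z$ is Hermitian with $\mathcal N(0,1)$ entries on the diagonal and standard complex Gaussians above it.
\item (Wishart) $S_n=W_n^*W_n$. Here $W$ is $M\times N$, and $W_{ij}$ is a complex Gaussian of variance $-1/a_j$, with $a_j<0$.
\item (Multiple Laguerre) $S_n=X_n^*X_n$. Here $X$ is $M\times N$, and $X_{ij}$ is a standard complex Gaussian for $i\le j+\alpha_j$ and zero for $i>j+\alpha_j$.
\item (Jacobi-\Pineiro) $S_n=(X_n^*X_n+Y_n^*Y_n)^{-1}X_n^*X_n$. Here $X$ is as in model 3, and $Y$ is an $M'\times N$ matrix of standard complex Gaussians.
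\end{enumerate}

For the percolation model, give the site $(i,j)$, $i,j\ge1$, an independent exponential weight $\xi_{ij}$ of rate $\pi_{ij}$. Let $L^{(l)}(m,n)$ be the largest total weight of $l$ disjoint up-right paths in $\{1,\dots,m\}\times\{1,\dots,n\}$, with $L^{(0)}=0$. Let $\mu^{(m,n)}$ be the vector of increments $L^{(l)}(m,n)-L^{(l-1)}(m,n)$, $1\le l\le\min(m,n)$.

Vectors are always rearranged in increasing order, and functions act on them componentwise. We write $|\lambda|=\sum_i\lambda_i$ and $\Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j)$. The relation $\mu\preceq\lambda$ means $\lambda_1\le\mu_1\le\lambda_2\le\dots\le\mu_{n-1}\le\lambda_n$. Level $0$ is the empty vector, and $c$ is a nonzero constant that may change from line to line.

\begin{thm}\label{thm:Markov}
In each model $\lambda^{(1)},\dots,\lambda^{(N)}$ is a Markov chain. With the data of Table \ref{tab:1}, its transition density from level $n-1$ to level $n\ge1$ is
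\begin{equation}\label{eq:transition}
\frac1{C_n}\,\frac{\Delta(\lambda^{(n)})\prod_{i=1}^n w_n(\lambda^{(n)}_i)}{\Delta(\lambda^{(n-1)})\prod_{i=1}^{n-1}(w_n\psi)(\lambda^{(n-1)}_i)}\,\id_{\lambda^{(n-1)}\preceq\lambda^{(n)}},\qquad \lambda^{(n)}\in I^n .
\end{equation}
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|l|l|l|}
\hline
model & $I$ & $w_n(z)$ & $\psi(z)$ & $C_n$\\ \hline
1 & $\R$ & $e^{-z^2/2+a_nz}$ & $1$ & $\sqrt{2\pi}\,e^{a_n^2/2}$\\
2 & $[0,\infty)$ & $z^{M-n}e^{a_nz}$ & $z$ & $(M-n)!/(-a_n)^M$\\
3 & $[0,\infty)$ & $z^{\alpha_n}e^{-z}$ & $z$ & $\alpha_n!$\\
4 & $[0,1]$ & $z^{\alpha_n}(1-z)^{M'-n}$ & $z(1-z)$ & $\alpha_n!\,(M'-n)!/(\alpha_n+M')!$\\ \hline
\end{tabular}
\caption{The data of the transition density.}\label{tab:1}
\end{table}

The four joint densities take a common form in the right coordinate. Put $x=\lambda$ in models 1 and 2. In models 3 and 4 put $x=\log\lambda$ and $a_n=\alpha_n$.

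\begin{cor}\label{cor:density}
With $v$ as in Table \ref{tab:2}, the joint density of $x^{(1)},\dots,x^{(N)}$ is
\begin{equation}\label{eq:density}
P=c\,\Delta(\lambda^{(N)})\prod_{i=1}^N v(x^{(N)}_i)\prod_{n=1}^N e^{a_n(|x^{(n)}|-|x^{(n-1)}|)}\,\id_{x^{(n-1)}\preceq x^{(n)}} .
\end{equation}
\end{cor}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|l|l|l|l|}
\hline
model & $\lambda$ & $v(x)$ & $f(x)$ & $G(z)$ & $\Omega$\\ \hline
1 & $x$ & $e^{-\lambda^2/2}$ & $e^{-\lambda^2/2}/\sqrt{2\pi}$ & $e^{z^2/2}$ & $\C$\\
2 & $x$ & $\lambda^{M-N}$ & $\lambda^{M-1}/(M-1)!$ & $(-z)^{-M}$ & $\Re z<0$\\
3 & $e^x$ & $\lambda e^{-\lambda}$ & $\lambda e^{-\lambda}$ & $\Gamma(z+1)$ & $\Re z>-1$\\
4 & $e^x$ & $\lambda(1-\lambda)^{M'-N}$ & $\lambda(1-\lambda)^{M'-1}/(M'-1)!$ & $\frac{\Gamma(z+1)}{\Gamma(z+M'+1)}$ & $\Re z>-1$\\ \hline
\end{tabular}
\caption{The functions $v$ and $f$ vanish for $\lambda\notin I$, and $G(z)=\int_\R e^{zx}f(x)\,dx$ for $z\in\Omega$.}\label{tab:2}
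\end{table}

The second theorem identifies these laws in the percolation model.

\begin{thm}\label{thm:LPP}
The following hold jointly for $1\le n\le N$.
\begin{enumerate}
\item If $\pi_{ij}=1-a_j/\sqrt M$, then $(\mu^{(M,n)}-M)/\sqrt M$ converges in law to $\lambda^{(n)}$ of model 1 as $M\to\infty$.
\item If $\pi_{ij}=-a_j$, then $\mu^{(M,n)}$ has the law of $\lambda^{(n)}$ of model 2.
\item If $\pi_{ij}=i+\alpha_j$, then $Me^{-\mu^{(M,n)}}$ converges in law to $\lambda^{(n)}$ of model 3 as $M\to\infty$.
\item If $\pi_{ij}=i+\alpha_j$, then $e^{-\mu^{(M',n)}}$ has the law of $\lambda^{(n)}$ of model 4.
\end{enumerate}
\end{thm}

The third theorem gives the four correlation kernels in one formula.

\begin{thm}\label{thm:kernel}
The points $(n,x^{(n)}_i)$ form a determinantal process with kernel
\begin{multline}\label{eq:kernel}
K(m,x;n,y)=-\frac{\id_{x<y}\id_{m<n}}{2\pi i}\oint_\gamma\frac{e^{(y-x)w}\,dw}{\prod_{l=m+1}^n(w-a_l)}\\
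+\frac1{(2\pi i)^2}\int_\Sigma dz\oint_\gamma dw\,\frac{e^{yw-xz}}{z-w}\,\frac{G(z)}{G(w)}\,\frac{\prod_{k=1}^m(z-a_k)}{\prod_{l=1}^n(w-a_l)} .
\end{multline}
The contour $\gamma$ goes counterclockwise around $a_1,\dots,a_N$. The contour $\Sigma$ lies outside $\gamma$ and is
\begin{itemize}
\item in model 1, an upward vertical line to the right of $\gamma$;
\item in model 2, a clockwise loop around $0$ that does not enclose $\gamma$;
\item in model 3, a counterclockwise Hankel contour from $-\infty$ around $\gamma$ and $-1,-2,\dots$;
\item in model 4, a counterclockwise loop around $\gamma$ and $-1,\dots,-M'$.
\end{itemize}
\end{thm}

In models 3 and 4 the kernel in the original variable is $x^{-1}K(m,\log x;n,\log y)$. This replaces $e^{yw-xz}$ by $x^{-z-1}y^w$ and $e^{(y-x)w}$ by $x^{-w-1}y^w$. Thus \eqref{eq:kernel} gives exactly the four formulas of \cite[Theorem 3]{AvMW}, where in model 2 the loop is reversed and $z-w$ is replaced by $w-z$.

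\begin{rmk}
The proof in \cite{AvMW} makes a separate eigenvalue computation and a separate kernel computation for each of models 1, 3 and 4. The kernels rest on \cite[Lemma 3.4]{BFPS}, on contour integrals for multiple orthogonal polynomials, and on analytic continuation in the parameters. The percolation laws are limits of specialized Schur processes. The related arguments of \cite{DW,FF,Sun} use the Harish-Chandra--Itzykson--Zuber integral. Three observations remove all of this.
\begin{enumerate}
\item Model 4 is a minor process in the literal sense (compare \cite[Remark 1]{AvMW}), so one Jacobian serves for all models.
\item The kernel can be computed once, from \eqref{eq:density}. Integrating upward from level $1$ involves only bounded intervals until the last step, so the parameters need not be ordered or distinct.
\item A substitution reduces the rates $i+\alpha_j$ to the volume that governs the rates $-a_j$. The two limits can then be taken on the matrices.
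\end{enumerate}
\end{rmk}

\begin{rmk}
Most of the individual tools are known. Lemma \ref{lem:border} is classical \cite{Bar,FR}. The Gaussian step in Lemma \ref{lem:column} is Bartlett's decomposition; see \cite{Che,FW} for model 3. The triangular quotient used for model 4 is that of Olkin and Rubin \cite{OR}, and its law is a beta-Riesz distribution \cite{HLZ}. We have not seen it applied to this process. The functions $\Phi_j,\Psi_k$ below and the telescoping sum correspond to those of \cite{AvMW}; see also \cite{FF} for model 1. For a single level, a kernel of the form \eqref{eq:kernel} with general $G$ is due to Claeys and Zhang \cite{CZ}. Our generating function argument adapts the proofs of Eynard--Mehta type formulas in \cite{TW,Joh,BR}. In Section \ref{sec:LPP}, the idea that the rates enter only through row and column sums is taken from \cite{DW}, and the use of a matrix central limit theorem from Doumerc \cite{Dou}.
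\end{rmk}

\subsection*{Outline of the paper}
Theorem \ref{thm:Markov} and Corollary \ref{cor:density} are proved in Section \ref{sec:transition}, Theorem \ref{thm:kernel} in Section \ref{sec:kernel}, and Theorem \ref{thm:LPP} in Section \ref{sec:LPP}. Beyond textbook analysis and linear algebra, the only result quoted is the RSK correspondence with Greene's theorem, stated as Proposition \ref{prop:RSK}.

\section{Joint distribution of the eigenvalues in the four models}

\subsection{Transition probability}\label{sec:transition}

\begin{lem}\label{lem:border}
Let $H'$ be Hermitian with eigenvalues $\mu_1<\dots<\mu_{n-1}$. The map that sends $(h,t)\in\C^{n-1}\times\R$ to the spectrum $\lambda$ of $\left(\begin{smallmatrix}H'&h\\h^*&t\end{smallmatrix}\right)$ carries Lebesgue measure to
\[
\pi^{n-1}\frac{\Delta(\lambda)}{\Delta(\mu)}\,\id_{\mu\preceq\lambda}\,d\lambda .
\]
\end{lem}

\begin{proof}
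After a unitary change of $h$ we may take $H'=\diag(\mu)$. Put $r_i=|h_i|^2$, so that $dh$ becomes $\pi^{n-1}dr$. With $q(z)=\prod_i(z-\mu_i)$, the characteristic polynomial is
\[
p(z)=(z-t)q(z)-\sum_i r_i\frac{q(z)}{z-\mu_i}.
\]
Its coefficient of $z^{n-1}$ is $-t-|\mu|$, and $p(\mu_i)=-r_iq'(\mu_i)$. So $(t,r)\mapsto p$ is an affine bijection from $\R^n$ to the monic real polynomials of degree $n$. The signs of $q'(\mu_i)$ alternate, so all $r_i$ are positive exactly when $p$ has $n$ real roots strictly interlacing $\mu$.

Evaluation at the $\mu_i$ is given by a Vandermonde matrix. Hence the Jacobian from the coefficients of $p$ to $(t,r)$ has modulus $\Delta(\mu)/\prod_i|q'(\mu_i)|=1/\Delta(\mu)$. The Jacobian from the roots to the coefficients has modulus $\Delta(\lambda)$.
\end{proof}

\begin{lem}\label{lem:column}
In each model there is a random Hermitian matrix $H$ such that $H_n$ is similar to $S_n$ for every $n$. Given $H_{n-1}$, the last column $(h,t)$ of $H_n$ has density
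\[
Q_n=\frac1{\pi^{n-1}C_n}\,\frac{\det w_n(H_n)}{\det\,(w_n\psi)(H_{n-1})}
\]
on the set where the spectrum of $H_n$ lies in $I$.
\end{lem}

\begin{proof}
In the first three models take $H=S_N$, and note that $t=\Tr H_n-\Tr H_{n-1}$.

\emph{Model 1.} Since $\Tr H_n^2-\Tr H_{n-1}^2=t^2+2\|h\|^2$, we have $Q_n=\pi^{1-n}(2\pi)^{-1/2}e^{-\|h\|^2-(t-a_n)^2/2}$. This is the density of $(h,t)$.

\emph{Models 2 and 3.} Column $n$ of $W$ or $X$ is a vector $g\in\C^l$ with independent entries of variance $1/b$, where $(l,b)$ is $(M,-a_n)$ or $(n+\alpha_n,1)$. Condition on the previous columns. They also lie in $\C^l$, and are almost surely linearly independent. Their inner products with $g$ form $h$, a complex Gaussian vector with covariance $H_{n-1}/b$. The squared distance from $g$ to their span is
\[
s=t-h^*H_{n-1}^{-1}h=\det H_n/\det H_{n-1}.
\]
It is independent of $h$, and is a sum of $l-n+1$ independent exponentials of rate $b$. So for $s>0$ the density of $(h,t)$ is
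\[
\frac{b^{n-1}e^{-b\,h^*H_{n-1}^{-1}h}}{\pi^{n-1}\det H_{n-1}}\cdot\frac{b^{l-n+1}s^{l-n}e^{-bs}}{(l-n)!}
=\frac{b^le^{-bt}}{\pi^{n-1}(l-n)!}\,\frac{(\det H_n)^{l-n}}{(\det H_{n-1})^{l-n+1}}=Q_n .
\]

\emph{Model 4.} Put $\beta_n=M'-n$. By the previous case, $U=X^*X$ and $V=Y^*Y$ have densities $D_\alpha$ and $D_\beta$ on positive definite matrices, where
\[
D_\alpha(U)=\pi^{-N(N-1)/2}\,e^{-\Tr U}\prod_{n=1}^N\frac{(\det U_n)^{\alpha_n}}{\alpha_n!\,(\det U_{n-1})^{\alpha_n+1}} .
\]
Write $B=U+V=T^*T$, with $T$ upper triangular with positive diagonal, and define $H$ by $U=T^*HT$. Because $T$ is triangular,
\begin{equation}\label{eq:triangular}
B_n=T_n^*T_n,\qquad U_n=T_n^*H_nT_n,\qquad V_n=T_n^*(1-H_n)T_n .
\end{equation}
Hence $S_n=B_n^{-1}U_n=T_n^{-1}H_nT_n$.

The map $(U,V)\mapsto(B,H)$ is a bijection onto $\{B>0\}\times\{0<H<1\}$. For fixed $B$, the linear map $H\mapsto T^*HT$ has determinant $|\det T|^{2N}$, so $dU\,dV=(\det B)^N dB\,dH$. Now substitute
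\[
\det U_n=\det B_n\det H_n,\quad \det V_n=\det B_n\det(1-H_n),\quad (\det B)^N=\prod_{n=1}^N\frac{(\det B_n)^n}{(\det B_{n-1})^{n-1}} .
\]
The result is
\[
D_\alpha(U)\,D_\beta(V)\,(\det B)^N=D_{\alpha+M'}(B)\;Q_1\cdots Q_N .
\]
Since $D_{\alpha+M'}$ is a probability density, $H$ has density $Q_1\cdots Q_N$. By \eqref{eq:triangular}, $H_n$ arises from $X_n,Y_n$ by the same construction, so it has density $Q_1\cdots Q_n$. The conditional density is therefore $Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Markov}]
By induction, $H_{n-1}$ almost surely has simple spectrum. The density $Q_n$ depends on $(h,t)$ only through $\lambda^{(n)}$. So by Lemma \ref{lem:border}, the conditional density of $\lambda^{(n)}$ given $H_{n-1}$ is \eqref{eq:transition}. The matrix $H_{n-1}$ determines $\lambda^{(1)},\dots,\lambda^{(n-1)}$, while \eqref{eq:transition} involves only the last of these. This is the Markov property.
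\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
On interlacing arrays, the product of the densities \eqref{eq:transition} is
\[
\Delta(\lambda^{(N)})\prod_{i=1}^N\frac{w_N(\lambda^{(N)}_i)}{C_i}\;\prod_{n=1}^{N-1}\prod_{i=1}^n\frac{w_n}{w_{n+1}\psi}(\lambda^{(n)}_i).
\]
In each model $w_N\,d\lambda=e^{a_Nx}v(x)\,dx$ and $\frac{w_n}{w_{n+1}\psi}\,d\lambda=e^{(a_n-a_{n+1})x}\,dx$.
\end{proof}

\subsection{Correlation kernel}\label{sec:kernel}

Choose a line $\Re z=\theta$ in $\Omega$ to the right of all the $a_n$. Since $1/G$ is entire, we may take $\gamma$ inside $\Omega$ and to the left of this line. For $0\le m,n\le N$ put $R_{m,n}(z)=\prod_{k\le m}(z-a_k)\big/\prod_{l\le n}(z-a_l)$. This is a polynomial if $m\ge n$ and is $O(z^{-2})$ if $m\le n-2$. Therefore
\begin{equation}\label{eq:R}
R_{l,m}R_{m,n}=R_{l,n},\qquad \frac1{2\pi i}\oint_\gamma R_{m,n}(w)\,dw=\delta_{m+1,n}.
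\end{equation}
For $1\le j,k\le N$ define
\begin{align*}
\phi(m,x;n,y)&=\frac{\id_{x<y}}{2\pi i}\oint_\gamma e^{(y-x)w}R_{m,n}(w)\,dw, &
\Phi_j(n,y)&=\frac1{2\pi i}\oint_\gamma\frac{e^{yw}}{G(w)}R_{j-1,n}(w)\,dw,\\
\Psi_k(N,y)&=R_{N,k}(-\partial_y)f(y), &
\Psi_k(m,x)&=\int_\R\phi(m,x;N,y)\Psi_k(N,y)\,dy\quad(m<N).
\end{align*}
Note that $\phi=0$ unless $m<n$, and that $\Phi_j(n,\cdot)=0$ for $j>n$. Points $p=(m,x)$ and $q=(n,y)$ are taken with $\lambda$ in the interior of $I$.

\begin{lem}\label{lem:functions}
We have
\begin{gather}
\int_\R\Phi_j(N,y)\Psi_k(N,y)\,dy=\delta_{jk},\label{eq:biorth}\\
\Delta(\lambda)\prod_{i=1}^Nv(x_i)=c\det[\Psi_k(N,x_i)]_{i,k=1}^N,\label{eq:top}\\
K(p;q)=-\phi(p;q)+\sum_{k=1}^N\Psi_k(p)\Phi_k(q).\label{eq:sum}
\end{gather}
\end{lem}

\begin{proof}
Integration by parts gives $\int e^{zy}\Psi_k(N,y)\,dy=G(z)R_{N,k}(z)$ for $z\in\Omega$. There are no boundary terms, because $M,M'\ge N$. The left side of \eqref{eq:biorth} is thus $\frac1{2\pi i}\oint_\gamma R_{j-1,N}R_{N,k}\,dw$, which is $\delta_{jk}$ by \eqref{eq:R}.

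By Table \ref{tab:2}, each of $f,f',\dots,f^{(N-1)}$ is $v$ times a polynomial in $\lambda$ of degree less than $N$. The $\Psi_k(N,\cdot)$ lie in this $N$-dimensional space and are linearly independent by \eqref{eq:biorth}. They are therefore a basis of it, which gives \eqref{eq:top}.

For $m<N$ and $\Re z=\theta$,
\[
\int_\R e^{zx}\phi(m,x;N,y)\,dx=\frac{e^{zy}}{2\pi i}\oint_\gamma\frac{R_{m,N}(w)}{z-w}\,dw=e^{zy}R_{m,N}(z).
\]
So for every $m$, the Laplace transform of $\Psi_k(m,\cdot)$ on this line is $GR_{m,k}$. Inversion gives
\[
\Psi_k(m,x)=\frac1{2\pi i}\int_\Sigma e^{-xz}G(z)R_{m,k}(z)\,dz .
\]
Here the line has been bent into $\Sigma$. In model 3 this is allowed by Stirling's formula. In models 2 and 4 it is allowed by Jordan's lemma, since $GR_{m,k}$ is rational and $O(1/z)$. We close to the right in model 2, where $x>0$, and to the left in model 4, where $x<0$.

Writing $z-w=(z-a_k)-(w-a_k)$ in the $k$th term, we find
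\[
(z-w)\sum_{k=1}^NR_{m,k}(z)R_{k-1,n}(w)=R_{m,0}(z)R_{0,n}(w)-R_{m,N}(z)R_{N,n}(w).
\]
The first term on the right produces the double integral in \eqref{eq:kernel}. The second contributes nothing, because $R_{N,n}$ is a polynomial and $z$ lies outside $\gamma$. This proves \eqref{eq:sum}.
\end{proof}

Levels are integrated out by a standard identity. Let $\sigma$ be a measure, and suppose that $F_j(y')-F_j(y)=\int_{[y,y')}g_j\,d\sigma$ for $y<y'$ and $1\le j\le n$. Put $F_0=1$. For $y_0<\dots<y_n$, integration row by row gives
\begin{equation}\label{eq:step}
\int_{y_{i-1}\le x_i<y_i}\det[g_j(x_i)]_{i,j=1}^n\prod_i\sigma(dx_i)=\det[F_j(y_i)-F_j(y_{i-1})]_{i,j=1}^n=\det[F_j(y_i)]_{i,j=0}^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Fix distinct points $p_r=(n_r,x_r)$ and numbers $t_r\ge0$, for $1\le r\le s$. Put
\[
\sigma_n=dx+\sum_{r:\,n_r=n}t_r\delta_{x_r}.
\]
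Take the version of the density \eqref{eq:density} in which interlacing means $x^{(n+1)}_i\le x^{(n)}_i<x^{(n+1)}_{i+1}$. Let $\mathcal Z(t)$ be its integral when every coordinate of level $n$ is integrated against $\sigma_n$. Then $\mathcal Z(0)=1$, and the coefficient of $t_1\cdots t_s$ in $\mathcal Z(t)$ is by definition the correlation function at $p_1,\dots,p_s$.

Define functions $u_1,\dots,u_N$, by recursion on the level of $q$, through
\begin{equation}\label{eq:u}
u_j(q)=\Phi_j(q)+\sum_r t_r\,u_j(p_r)\,\phi(p_r;q).
\end{equation}
Then $u_j(n,\cdot)=0$ for $j>n$, and $u_n(n,y)=e^{a_ny}/G(a_n)$.

Applying $\partial_y-a_{n+1}$ under the integral signs in $\Phi_j(n+1,y)$ and $\phi(p_r;n+1,y)$ turns $R_{\cdot,n+1}$ into $R_{\cdot,n}$. By \eqref{eq:R}, the jump of $\phi(p_r;n+1,y)$ at $y=x_r$ is $\delta_{n_r,n}$. Hence
\[
F_j(y)=e^{-a_{n+1}y}u_j(n+1,y),\qquad g_j(x)=e^{-a_{n+1}x}u_j(n,x),\qquad \sigma=\sigma_n
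\]
satisfy the hypothesis of \eqref{eq:step}. Moreover $F_{n+1}=1/G(a_{n+1})$ is a constant. Therefore
\[
\int_{x\preceq y}e^{a_{n+1}(|y|-|x|)}\det[u_j(n,x_i)]_{i,j=1}^n\prod_i\sigma_n(dx_i)=(-1)^nG(a_{n+1})\det[u_j(n+1,y_i)]_{i,j=1}^{n+1}.
\]
Starting from $e^{a_1x}=G(a_1)u_1(1,x)$, this integrates out levels $1,\dots,N-1$. At level $N$ we use \eqref{eq:top} and Andr\'eief's identity, which give
\[
\mathcal Z(t)=c\det\Big[\int u_j(N,y)\Psi_k(N,y)\,\sigma_N(dy)\Big]_{j,k=1}^N=c\det\Big[\delta_{jk}+\sum_rt_r\,u_j(p_r)\Psi_k(p_r)\Big]_{j,k=1}^N .
\]
The last step uses \eqref{eq:u} and \eqref{eq:biorth}. The terms with $n_r<N$ come from the definition of $\Psi_k(p_r)$, and those with $n_r=N$ from the atoms of $\sigma_N$. The constant does not depend on $t$, so $c=1$.

Form the $N\times s$ matrices $u=[u_j(p_r)]$ and $\Phi=[\Phi_j(p_r)]$, the $s\times N$ matrix $\Psi=[\Psi_k(p_r)]$, and the $s\times s$ matrices $\phi=[\phi(p_r;p_{r'})]$ and $\tau=\diag(t_r)$. Then \eqref{eq:u} reads $u(1-\tau\phi)=\Phi$, and $\det(1-\tau\phi)=1$ because $\tau\phi$ is nilpotent. So
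\[
\mathcal Z(t)=\det(1+u\tau\Psi)=\det(1+\tau\Psi u)\det(1-\tau\phi)=\det\big(1+\tau(\Psi\Phi-\phi)\big).
\]
The coefficient of $t_1\cdots t_s$ is $\det(\Psi\Phi-\phi)$, which is $\det[K(p_r;p_{r'})]$ by \eqref{eq:sum}.
\end{proof}

\section{Interpretation in the percolation model}\label{sec:LPP}

For nonnegative weights $\xi=(\xi_{ij})_{i\le M,\,j\le N}$, write $\mu^{(n)}=\mu^{(M,n)}$ and $\kappa^{(m)}=\mu^{(m,N)}$. For two vectors of the same length $N$, let $x\preceq y$ mean $0\le x_1\le y_1\le\dots\le x_N\le y_N$. Let $\mathcal C$ be the cone of pairs of nonnegative chains
\[
\mu^{(1)}\preceq\dots\preceq\mu^{(N)},\qquad \kappa^{(1)}\preceq\dots\preceq\kappa^{(M)}=\mu^{(N)},
\]
where $\mu^{(n)}$ has $n$ components and $\kappa^{(m)}$ has $\min(m,N)$. There are $MN$ coordinates in all. We use the RSK correspondence in the following form.

\begin{prop}[Knuth \cite{Knu}, Greene \cite{Gre}; see also {\cite[Section 2]{JL}}]\label{prop:RSK}
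The map $\xi\mapsto(\mu,\kappa)$ is a bijection from the $M\times N$ matrices with nonnegative integer entries to the integer points of $\mathcal C$.
\end{prop}

On nonnegative real matrices this map is continuous and homogeneous of degree one. It is also proper, because
\begin{equation}\label{eq:total}
|\mu^{(m,n)}|=\sum_{i\le m,\,j\le n}\xi_{ij}.
\end{equation}
By homogeneity it matches the points of $\varepsilon\mathbb Z^{MN}$ in the two cones. Summing a continuous compactly supported function over these points and letting $\varepsilon\to0$, we see that it carries Lebesgue measure to Lebesgue measure on $\mathcal C$.

\begin{lem}\label{lem:volume}
The nonnegative chains $\kappa^{(1)}\preceq\dots\preceq\kappa^{(M)}$ with $\kappa^{(M)}=y$ form a set of volume
\[
\Vol(y)=c\,\Delta(y)\prod_{i=1}^Ny_i^{M-N}.
\]
\end{lem}

\begin{proof}
Integrate out $\kappa^{(1)},\kappa^{(2)},\dots$ in turn by \eqref{eq:step}, with $\sigma=dx$ and with $g_j,F_j$ monomials. For $m<N$, the integration over $\kappa^{(m)}$ turns $\Delta(x)=\det[x_i^{j-1}]$ into $c\,\Delta(y)$. For $m\ge N$ the lowest endpoint is $y_0=0$, where $F_1,\dots,F_N$ vanish. The integration then turns $\det[x_i^{m-N+j-1}]$ into $c\det[y_i^{m-N+j}]$.
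\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LPP}]
The weights have density $c\exp(-\sum\pi_{ij}\xi_{ij})$. By \eqref{eq:total}, their column sums are $|\mu^{(n)}|-|\mu^{(n-1)}|$ and their row sums are $|\kappa^{(m)}|-|\kappa^{(m-1)}|$.

\emph{Wishart.} For $\pi_{ij}=-a_j$, the density of $(\mu,\kappa)$ on $\mathcal C$ is $c\prod_ne^{a_n(|\mu^{(n)}|-|\mu^{(n-1)}|)}$. Integrating out $\kappa$ multiplies it by $\Vol(\mu^{(N)})$. By Lemma \ref{lem:volume}, the result is \eqref{eq:density} for model 2.

\emph{Jacobi-\Pineiro.} Let the array have $M'$ rows, and let $\pi_{ij}=i+\alpha_j$. Since
\[
\sum_{m=1}^{M'}m\big(|\kappa^{(m)}|-|\kappa^{(m-1)}|\big)=M'|\mu^{(N)}|-\sum_{m<M'}|\kappa^{(m)}|,
\]
the density of $(\mu,\kappa)$ is
\[
c\prod_ne^{-\alpha_n(|\mu^{(n)}|-|\mu^{(n-1)}|)}\cdot e^{-M'|\mu^{(N)}|}\prod_{m<M'}e^{|\kappa^{(m)}|}.
\]
Substitute $y=e^\kappa-1$ in every coordinate of $\kappa$. This increasing bijection of $[0,\infty)$ preserves interlacing, and its Jacobian is the last product. With $\lambda=e^{-\mu^{(N)}}$, the integral over $\kappa$ of the last two factors is therefore
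\[
e^{-M'|\mu^{(N)}|}\Vol\big(e^{\mu^{(N)}}-1\big)=c\,\Delta(\lambda)\prod_{i=1}^N\lambda_i(1-\lambda_i)^{M'-N}.
\]
So $x=-\mu$ has the density \eqref{eq:density} for model 4.

\emph{GUE with external source.} By the Wishart case, $\mu^{(1)},\dots,\mu^{(N)}$ have the law of the spectra of the minors of $DW^*WD$. Here $D=(1-A/\sqrt M)^{-1/2}$, and $W$ now has standard entries. The matrix $W^*W$ is a sum of $M$ independent copies of $gg^*$, with $g$ a standard complex Gaussian vector. The mean of $gg^*$ is the identity, and its covariance is that of $Z$. By the central limit theorem,
\[
\frac{DW^*WD-M}{\sqrt M}=D\,\frac{W^*W-M}{\sqrt M}\,D+\sqrt M\,(D^2-1)\longrightarrow Z+A
\]
in law. The claim follows because eigenvalues are continuous functions of the matrix.

\emph{Multiple Laguerre.} By the Jacobi-\Pineiro\ case with $M'=M$, the vectors $Me^{-\mu^{(M,n)}}$ have the joint law of the spectra of
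\[
\big(M^{-1}X_n^*X_n+M^{-1}Y_n^*Y_n\big)^{-1}X_n^*X_n .
\]
The matrix $X^*X$ does not depend on $M$, and $M^{-1}Y^*Y\to1$ by the law of large numbers. So these matrices converge jointly to $X_n^*X_n$, and their spectra converge as well.
\end{proof}

\end{document}
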